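\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[text={15cm,22cm}]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Opt}{\operatorname{\textnormal{\textsc{opt}}}}
\newcommand{\Alg}{\operatorname{\textnormal{\textsc{alg}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\push}{\mathsf{Push}}
\newcommand{\repair}{\mathsf{Repair}}

\title{Tight Migration Bounds for Dynamic Bin Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic bin covering, items arrive and depart, and as many bins as possible
should have load at least one. An algorithm with migration factor $\beta$ may
repack a total size of $\beta s$ when an item of size $s$ arrives or departs.
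Berndt, Epstein, Jansen, Levin, Maack, and Rohwedder showed that no constant
$\beta$ permits an asymptotic competitive ratio below $3/2$, and that
$\beta=\Oh(\log^2(1/\eps)/\eps^5)$ suffices for the ratio $3/2+\eps$.

We show that the optimal migration factor for the ratio $3/2+\eps$ is
$\Theta(\log(1/\eps))$, by giving a polynomial time algorithm and a matching
lower bound. In particular, the ratio $3/2$ itself cannot be attained with
constant migration. If items never depart, or if migration is amortized, we
attain the optimal ratio of exactly $3/2$ with migration factor $\Oh(1)$.
\end{abstract}

\section{Introduction}

An \emph{online} algorithm has to place each object before it sees the rest of
the input. In many applications it may later correct some of its choices, and
if objects can leave again, it usually has to. The \emph{migration factor} of
Sanders, Sivadasan, and Skutella~\cite{SSS} measures these corrections relative
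to the size of the object that causes them. Two questions then arise for every
problem: which competitive ratios can be approached with bounded migration, and
how much migration is needed to come within $\eps$ of the limit?

For \emph{bin covering}, the first question was answered by Berndt, Epstein,
Jansen, Levin, Maack, and Rohwedder~\cite{BEJLMR}. In three of the four variants
that they consider, the limit is $3/2$. This paper answers the second question
for these three variants.

\subsection*{Formal Problem Statement}

An instance $I$ consists of items $x$ with sizes $s(x)\in(0,1)$. (Items of
size~$1$ can be given bins of their own and ignored.) For a set $X$ of items,
$s(X)$ denotes its total size. A solution assigns the items to bins, and a bin
is \emph{covered} if its load, the total size of its items, is at least~$1$. We
write $\Opt(I)$ for the largest possible number of covered bins and $\Alg(I)$
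for the number covered by the algorithm.

An \emph{update} is the arrival or departure of an item. The \emph{static}
problem has only arrivals, and the \emph{dynamic} problem has both. The
\emph{migration} of an update is the total size of the items that change their
bin. An algorithm has \emph{(non-amortized) migration factor} $\beta$ if every
update by an item of size $s$ has migration at most $\beta s$. It has
\emph{amortized migration factor} $\beta$ if the migration so far never exceeds
$\beta$ times the total size that has arrived. Its \emph{(asymptotic)
competitive ratio} is $\alpha$, with \emph{additive constant} $c\ge0$, if the
present items $I$ satisfy $\Opt(I)\le\alpha\Alg(I)+c$ after every update. All
constants hidden in our $\Oh$-notation are absolute, and $u^+=\max\{u,0\}$.

\subsection*{Known Results for Bin Covering}

The problem goes back to Assmann et al.~\cite{AJKL}. Offline, it has asymptotic
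approximation schemes due to Csirik, Johnson, and Kenyon~\cite{CJK} and to
Jansen and Solis-Oba~\cite{JS}. Without migration, the best ratio for the static
problem is~$2$, as shown by Csirik and Totik~\cite{CT}.

Berndt et al.~\cite{BEJLMR} proved that a ratio below $3/2$ is impossible with
constant non-amortized migration, even in the static case, and with constant
amortized migration in the dynamic case. Their main result is a dynamic
algorithm with ratio $3/2+\eps$, additive constant $\Oh(\log(1/\eps))$, and
non-amortized migration factor $\Oh(\log^2(1/\eps)/\eps^5)$. In the static case
they need migration $\Oh(1/\eps)$ for the same ratio. We know of no later
improvement, and of no lower bound on the migration needed for the ratio
$3/2+\eps$. The fourth variant, static with amortization, admits the ratio
$1+\eps$~\cite{BEJLMR} and is not treated here.

\subsection*{Our Results}

Our main result is that non-amortized migration $\Theta(\log(1/\eps))$ is
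sufficient and necessary for the ratio $3/2+\eps$ in the dynamic case
(Theorems~\ref{thm:dynamic} and~\ref{thm:lower}). The additive constant remains
$\Oh(\log(1/\eps))$. Equivalently, the best ratio for a large migration factor
$\beta$ is $3/2+2^{-\Theta(\beta)}$. In the other two variants we remove $\eps$
altogether (Theorems~\ref{thm:static} and~\ref{thm:amortized}). All algorithms
are deterministic and run in polynomial time.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llllll}
\toprule
&&\multicolumn{2}{l}{Berndt et al.~\cite{BEJLMR}}&\multicolumn{2}{l}{This paper}\\
Amortization&Departures&Ratio&Migration&Ratio&Migration\\
\midrule
no&no&$3/2+\eps$&$\Oh(1/\eps)$&$3/2$&$\Oh(1)$\\
no&yes&$3/2+\eps$&$\Oh(\log^2(1/\eps)/\eps^5)$&$3/2+\eps$&$\Theta(\log(1/\eps))$\\
yes&yes&$3/2+\eps$&$\Oh(\log^2(1/\eps)/\eps^5)$&$3/2$&$\Oh(1)$\\
\bottomrule
\end{tabular}
\end{center}

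We build on several ideas of~\cite{BEJLMR}. As there, the largest third of the
big items is kept unpaired, and their bins are divided into groups of
geometrically growing cardinality, with larger small items in earlier groups.
The analysis has the same two cases, depending on whether all these bins are
covered, and our lower bound starts like their bound of $3/2$. The main new
ingredients are an exact rule for small items that are much larger than the
space they have to fill, and a way to define the groups so that a change does
not grow as it passes from one group to the next.

\subsection*{Related Results}

\paragraph*{Makespan Minimization and Santa Claus:}
For makespan minimization, the ratio $1+\eps$ can be reached with migration
exponential in $1/\eps$~\cite{SSS}, and Deppert et al.~\cite{DFMV} recently
showed that exponential migration is necessary. Machine covering with migration
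is studied in~\cite{GSV,SV}. Inside a group we distribute sorted items round
robin, whose load guarantee is familiar from max-min allocation~\cite{BD}.

\paragraph*{Bin Packing and Reallocation:}
Epstein and Levin~\cite{EL} gave the first approximation scheme for bin packing
with bounded migration. Berndt, Jansen, and Klein~\cite{BJK} handled departures
with polynomial migration and proved a lower bound of $\Omega(1/\eps)$; see also
Feldkord et al.~\cite{FFG}. Lemma~\ref{lem:chain} below is a version of the
chains with buffer bins from~\cite{BJK,BEJLMR}. Moving one object per size
class, as in Lemma~\ref{lem:list}, is a known device in storage
reallocation~\cite{BFFFG}. The weights in Lemma~\ref{lem:weights} are a covering
analogue of the dual feasible functions used for bin packing~\cite{FS}.

\section{Non-amortized Migration in the Static Case}\label{sec:static}

We start with the static problem. Most of the structure is reused in the later
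sections, so we allow departures in this section unless stated otherwise.

\begin{theorem}\label{thm:static}
Static online bin covering has a polynomial time algorithm with competitive
ratio $3/2$, additive constant $\Oh(1)$, and non-amortized migration factor
$\Oh(1)$.
\end{theorem}

An item is \emph{big} if its size exceeds $3/4$, \emph{small} if its size is
below $1/3$, and \emph{medium} otherwise. The \emph{gap} of a big item $x$ is
$1-s(x)$. Let $n$ be the current number of big items, let
$g_1\le\dots\le g_n<1/4$ be their gaps, and put $g_0=0$. The index of a big item
in this order is its \emph{rank}. Ties between equal sizes are broken by arrival
time.

Fix $\kappa=6/5$. The small items with sizes in $[\kappa^{-j},\kappa^{1-j})$
form \emph{class}~$j$, so later classes contain smaller items. We describe
updates as sequences of moves. The intermediate states serve only for
bookkeeping, and the total size of all moves bounds the migration.

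\subsection{Auxiliary Procedures}

\paragraph{Pools.}
A covered bin is \emph{minimal} if removing any one item uncovers it. A
\emph{pool} is a packing of a set of items into minimal covered bins and one
uncovered, possibly empty, \emph{open} bin.

\begin{lemma}\label{lem:pool}
An item $x$ can be inserted into a pool, or substituted for an item that is not
larger, with migration $\Oh(s(x))$. An item can be deleted with migration
$\Oh(\sigma)$, where $\sigma$ is the largest size in the pool.
\end{lemma}
\begin{proof}
To \emph{trim} a covered bin, remove items until it is minimal. The removed size
is at most the excess of the load over~$1$.

To insert $x$, put it into the open bin. If this covers the bin, the excess is
below $s(x)$. We then trim it, and the removed items form the new open bin.

Suppose that $x$ replaces $z$. If $z$ is in the open bin, remove $z$ and insert
$x$. Otherwise the bin of $z$ has excess below $s(z)$, and hence below $s(x)$
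after the exchange. Trim it and insert the removed items.

After a deletion from a covered bin $B$, move items from the open bin to $B$
until $B$ is covered. This moves less than $2\sigma$ and leaves an excess below
$\sigma$. Trim $B$ and insert the removed items. If the open bin runs out before
$B$ is covered, then $B$ becomes the open bin.
\end{proof}

\paragraph{Class Lists.}
A \emph{class list} is a sequence of small items sorted by class, in any order
within a class.

\begin{lemma}\label{lem:list}
An item $x$ can be inserted into or deleted from a class list so that the items
changing position have total size $\Oh(s(x))$. If the $p$-th item is kept in the
$p$-th bin of a sequence of bins for every $p$, then a bin can be inserted into
or deleted from this sequence with migration $\Oh(1)$.
\end{lemma}
\begin{proof}
The set of positions, or bins, that a class has to occupy loses at most one
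element and gains at most one. So it suffices to move one item per class. In the
first statement, no class before that of $x$ is affected. Both bounds follow by
summing a geometric series.
\end{proof}

\paragraph{Chains.}
Small items for which we have no other use are packed as follows.

\begin{lemma}\label{lem:chain}
A set $O$ of small items can be kept in bins of its own, with migration
$\Oh(s(x))$ for inserting or deleting $x$, so that the number $y_O$ of covered
bins satisfies $s(O)\le\frac32y_O+3$.
\end{lemma}
\begin{proof}
Lay out the items on $[0,\infty)$ as consecutive segments, in non-increasing
order of size. We maintain a tiling of $[0,\infty)$ by intervals $[u,v)$ of
length at most $4/3$. Each interval has its own bin, which receives the items
that start in the interval. An interval is \emph{full} if its length is $4/3$
and \emph{short} otherwise. Initially all are full, and we keep at least eight
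full intervals between any two short ones.

A full interval inside $[0,s(O))$ yields a covered bin, because an item starting
earlier occupies less than $1/3$ of it. So $[0,s(O))$ meets at most $y_O+1$ full
intervals and at most $(y_O+1)/8+1$ short ones. This gives the bound on $s(O)$.

Let $x$ have size $\delta$ and start at $c$. The \emph{window} consists of the
$20$ intervals beginning with the one that contains $c$. At most three of them
are short. If $x$ is inserted, we lengthen the short intervals of the window one
after another, each to at most $4/3$, until $\delta$ has been added. If an amount
$\delta'>0$ is left over, all intervals of the window are full, and we add a new
one of length $\delta'$ after the ninth. If $x$ is deleted, we shorten the short
intervals instead and discard those that reach length zero. If $\delta'>0$ is
left over, the window consists of at least $17$ intervals, all full, and we
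shorten the ninth by $\delta'$. In both cases the short intervals stay separated.

Nothing changes before the window, and behind it the items shift together with
their intervals. Inside the window, endpoints and starting points move by at
most $\delta$. Hence an item that changes its bin used to start within $2\delta$
of one of the $21$ old endpoints. Such an item has size at most $\delta$. This is
clear if it comes after $x$. If it comes before $x$, an endpoint to the right of
$c$ has moved to or past its start, so the item lies within $(c-\delta,c]$. The
migration is therefore at most $21\cdot5\delta$.
\end{proof}

\subsection{Bin Types and Invariants}

\paragraph{Motivation.}
Consider a small item of size $s$ that is much larger than all gaps. An optimal
solution may use it to complete a big item. If tiny items arrive for that
purpose, it may use the volume of the item elsewhere. We have to be prepared for
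both, since tiny items do not pay for moving it. Let a fraction $f$ of these
items complete big items, and let the others go to a pool, where each is worth
at least $s/(1+s)$ bins. The two scenarios ask for $f+(1-f)\frac{s}{1+s}\ge\frac13$
and $(1-f)\frac{s}{1+s}\ge\frac{2s}3$. Both hold with equality for
\[
f(s)=\frac{1-2s}{3}\in\Bigl(\frac19,\frac13\Bigr).
\]

\paragraph{Coarse and Fine Items.}
Let $b=\lfloor n/3\rfloor$, let $x_1,x_2,\dots$ be the small items in
non-increasing order of size, and put
\[
T(i)=\Bigl\lceil\sum_{p\le i}f(s(x_p))\Bigr\rceil,\qquad E(i)=i-T(i).
\]
Both functions grow in steps of $0$ or $1$. The item $x_i$ is \emph{coarse} if
\begin{equation}\label{eq:coarse}
T(i)\le b\quad\text{and}\quad s(x_i)\ge g_{2b+T(i)},
\end{equation}
and \emph{fine} otherwise. The coarse items form a prefix
$P=\{x_1,\dots,x_q\}$. Let $Q$ be the set of fine items, let $\theta$ be the
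largest size in $Q$ (zero if $Q=\emptyset$), and put $t=T(q)$ and $h=b-t$. If
$h>0$ and $Q\ne\emptyset$, then $T(q+1)\le t+1\le b$, and so
$\theta<g_{2b+t+1}$. In every case it follows that
\begin{equation}\label{eq:theta}
h\theta\le\sum_{i=2b+1}^{3b}g_i .
\end{equation}

If the coarse items of a class are $x_{u+1},\dots,x_v$, we call the last
$T(v)-T(u)$ of them \emph{plugs} and the others \emph{pooled}. There are $t$
plugs in total. Let $U(i)$ be the number of pooled items among $x_1,\dots,x_i$.
If the whole class of $x_i$ is $x_{u+1},\dots,x_e$, then
\begin{equation}\label{eq:U}
U(i)=\min\bigl\{E(u)+(i-u),\ E(\min\{e,q\})\bigr\}.
\end{equation}
For $i\le q$ this is immediate from the definition, and for $i>q$ both sides
equal $E(q)$.

\paragraph{Invariants.}
The packing has the following structure.
\begin{enumerate}[label=I\arabic*,series=inv]
\item\label{I:big} The big items of rank at most $b$ lie in $b$ different bins,
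called \emph{singles} and numbered $1,\dots,b$. The other big items are packed
in pairs, with at most one left over. There are thus at least $b$ pairs.
\item\label{I:medium} The set $M$ of medium items is kept in two pools, one for
the sizes in $[1/3,1/2]$ and one for those in $(1/2,3/4]$.
\item\label{I:plugs} The plugs form a class list that is placed in the singles
$b,b-1,\dots,h+1$, one plug per bin. These bins are covered, since every plug has
size at least $g_b$.
\item\label{I:pooled} The pooled coarse items are kept in one or several pools
of their own.
\item\label{I:fine} Each fine item is in one of the singles $1,\dots,h$ or in
the \emph{overflow} $O$, which is packed by Lemma~\ref{lem:chain}.
\end{enumerate}
In the static algorithm the singles are numbered by rank, and \ref{I:pooled}
uses one pool. The dynamic algorithm will make other choices.

Let $y_M$ and $y_P$ count the covered bins in \ref{I:medium} and
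\ref{I:pooled}, and let $W$ be the total load of the open bins in
\ref{I:pooled}. A covered bin in \ref{I:medium} has at most three items and load
at most $3/2$. Hence
\begin{equation}\label{eq:medium}
s(M)\le\tfrac32y_M+2,\qquad |M|\le3y_M+3 .
\end{equation}
An update by a medium item has migration $\Oh(1)$ by Lemma~\ref{lem:pool} and
affects nothing else, so we do not discuss such updates again.

\begin{lemma}\label{lem:coarse}
We have $s(P)\le\frac32(y_P+W+1)$ and $|P|\le3(t+y_P+W+1)$.
\end{lemma}
\begin{proof}
For $i\le q$, write $s_i=s(x_i)$ and give $x_i$ the value
$\omega_i=s_i/(1+s_i)$. Put $\omega_{q+1}=0$. By~\eqref{eq:U}, we have
$U(i)\ge E(i)>\sum_{p\le i}(1-f(s_p))-1$ for $i\le q$. The values are
non-increasing, so the pooled items have total value
\[
\sum_{i\le q}U(i)(\omega_i-\omega_{i+1})
\ge\sum_{i\le q}(1-f(s_i))\,\omega_i-\omega_1\ge\tfrac23s(P)-1 .
\]
A minimal covered bin with smallest size $\mu$ has load below $1+\mu$, and hence
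value below~$1$. The total value is therefore at most $y_P+W$, which proves the
first inequality. The second follows from
$|P|=3\sum_{i\le q}f(s_i)+2s(P)\le3t+2s(P)$.
\end{proof}

An update by a small item is \emph{minor} if it leaves $P$ unchanged. Its only
effect on the sets defined above is then that the item enters or leaves $Q$. All
other updates by small or big items are \emph{major}.

\begin{lemma}\label{lem:major}
Consider a major update by an item $x$ of size $\delta$.
\begin{enumerate}[label=(\alph*)]
\item Before and after the update, $g_{2b}\le\delta$ and $\theta\le\delta$.
\item The sets $P$ and $Q$ change by $\Oh(1)$ items of size at most $\delta$,
and $t$ and $h$ change by $\Oh(1)$.
\item The set of plugs and the set of pooled items change by items of total size
$\Oh(\delta)$. If $x$ is big, they change by $\Oh(1)$ items.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ is big, then (a) and the size bound in (b) are trivial. If $x$ is small,
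condition~\eqref{eq:coarse} is unaffected for the items preceding $x$. Since $P$
changes, $x$ or a later item is coarse in one of the two states. Thus
$\delta\ge g_{2b}$, and all items preceding $x$ are coarse in both states. This
gives (a) and the size bound in (b).

Next, let $x_i\ne x$ be an item with $i\le q-27$ before the update. Then
$T(i)\le t-3$, because $f>1/9$. We claim that this item stays coarse. If $x$ is
small, its $T$-value grows by at most one, so \eqref{eq:coarse} still holds. If
$x$ is big, its $T$-value is unchanged, and the new quantities satisfy
$|b'-b|\le1$ and $g'_{p-1}\le g_p$ for all $p$. Hence $T(i)\le b'$ and
\[
g'_{2b'+T(i)}\le g'_{2b+t-1}\le g_{2b+t}\le s(x_i).
\]
So $\Oh(1)$ items leave $P$. Applying this to the reverse update shows that
$\Oh(1)$ items enter $P$, and (b) follows.

By (b), for every $j$ the set of coarse items in the classes up to $j$ changes
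by $\Oh(1)$ items. The number of plugs in this set is its rounded-up $f$-sum, so
it changes by $\Oh(1)$ as well. Consequently the number of plugs in each class
changes by $\Oh(1)$. As the plugs are the last coarse items of their class, only
$\Oh(1)$ items per class change their role. The classes before the first change
of $P$ are unaffected, so these items have total size $\Oh(\delta)$. If $x$ is
big, $P$ changes only at its end, and only $\Oh(1)$ classes are affected.
\end{proof}

Deleting from a pool with very different sizes is expensive. The next lemma
shows that small arrivals never require this.

\begin{lemma}\label{lem:monotone}
When a small item arrives, the items that cease to be pooled can be matched to
distinct newly pooled items that are at least as large.
\end{lemma}
\begin{proof}
It suffices to show that, for every old item, the number of pooled items up to
and including it does not decrease; a greedy matching then works. The size at
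each fixed position of the sorted sequence does not decrease. As $f$ is
decreasing, $T$ does not increase and $E$ does not decrease at any fixed
argument. By~\eqref{eq:coarse}, $q$ does not decrease. For a fixed old item,
none of the numbers $u$, $i-u$, and $e$ in~\eqref{eq:U} decreases either. Since
$E$ is monotone, the claim follows from~\eqref{eq:U}.
\end{proof}

\subsection{Fine Items}\label{sec:fill}

We fill the singles $1,\dots,h$ in the order of their ranks. The \emph{content}
of a single $B$ is the set of its small items, and $g(B)$ is the gap of its big
item. Each of these singles is \emph{locked}, \emph{filled}, or \emph{waiting}.
\begin{enumerate}[resume*=inv]
\item\label{I:states} The content of a locked single $B$ is one item of size at
least $g(B)$. In the other singles $B$, all items of the content are smaller
than $g(B)$. If $B$ is waiting, its content has size below $2g(B)$. If $B$ is
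filled, its content has size at least $g(B)$, and below $2g(B)$ without its
largest item.
\item\label{I:order} All filled singles precede all waiting ones. Among the
waiting singles, only the first may have content. If there is a waiting single,
the overflow is empty.
\end{enumerate}
Locked and filled singles are covered. The room between $g(B)$ and $2g(B)$ will
be needed in Section~\ref{sec:amortized}. We use two procedures.
\begin{itemize}
\item $\push(x)$ puts $x$ into the overflow if no single is waiting. Otherwise,
let $B$ be the first waiting single. If $s(x)<g(B)$, we add $x$ to $B$, and
declare $B$ filled if its content now has size at least $2g(B)$. If
$s(x)\ge g(B)$, we take out the content of $B$, lock $B$ with $x$, and push the
removed items. These are smaller than $g(B)$, so they lock no later single.
\item $\repair(B)$ declares $B$ waiting. It then repeats the following step as
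long as $B$ is waiting and there is a small item in the overflow or in a later
non-locked single. Take an item from the overflow, if possible. Otherwise take
one from the last non-locked single $B'$ with content, and declare $B'$ waiting
if its content now has size below $2g(B')$. Push the item taken.
\end{itemize}
A fine item is inserted by pushing it. If the deletion of an item uncovers a
locked or filled single $B$, we call $\repair(B)$. We do the same when a single
$B$ without content is added. When a single is withdrawn, we push its content.

\begin{lemma}\label{lem:fill}
These operations maintain \ref{I:states} and \ref{I:order}. The migration of
$\push(x)$ is $\Oh(s(x))$. The migration of $\repair(B)$ is $\Oh(g(B))$, plus
$\Oh(s(z))$ if an item $z$ locks $B$. It locks no single other than $B$.
\end{lemma}
\begin{proof}
The procedure $\push(x)$ preserves the invariants by construction. If $x$ locks
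$B$, it displaces a size below $2g(B)\le2s(x)$, and the displaced items displace
no further content. With Lemma~\ref{lem:chain}, the bound follows.

During $\repair(B)$, the invariants hold for the singles other than $B$. If an
item can be taken, then \ref{I:order} shows that no single before $B$ is
waiting, so the item goes to $B$. The loop ends when $B$ is locked or filled, or
when the overflow and all later non-locked singles have no small items. In each
case the invariants hold again. The items that enter $B$ without locking it have
total size below $3g(B)$. The remaining operations clearly preserve the
invariants.
\end{proof}

\subsection{Analysis}

For $0<\gamma\le1/4$, define
\[
w_\gamma=\sum_{x\in Q}\min\{s(x)/\gamma,1\}+\sum_{i=1}^n(1-g_i/\gamma)^+ .
\]

\begin{lemma}\label{lem:weights}
For every partition of the small items into $P$ and $Q$, we have
$2\Opt(I)\le n+|M|+|P|+w_\gamma$.
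\end{lemma}
\begin{proof}
Give a big item with gap $g$ the weight $1+(1-g/\gamma)^+$, and any other item
$x$ the weight $\min\{s(x)/\gamma,1\}$. It suffices to show that each covered bin
has weight at least~$2$. This is clear if it has two big items. If it has
exactly one, with gap $g$, the other items weigh at least $\min\{g/\gamma,1\}$,
which is enough. Now suppose that it has none. If all its items are smaller than
$\gamma$, the weight is at least $1/\gamma$. Otherwise one item has weight~$1$,
and the rest has size at least $1/4\ge\gamma$ and thus weight at least~$1$.
\end{proof}

The following criterion serves for both non-amortized algorithms.

\begin{lemma}\label{lem:criterion}
Assume \ref{I:big}--\ref{I:fine}. Let $k$ of the singles $1,\dots,h$ be covered,
and let $\ell\ge0$. Suppose that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $w_\gamma\le3(k+\ell)+4$ for some $\gamma\in(0,1/4]$;
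\item $k+\ell\ge h$, and $s(Q\setminus O)\le h\theta+\sum_{i=1}^{2b}g_i+1$.
\end{enumerate}
Then $\Opt(I)\le\frac32(\Alg(I)+\ell+W)+\Oh(1)$.
\end{lemma}
\begin{proof}
We have $\Alg(I)\ge b+t+k+y_M+y_P+y_O$. In case (A), Lemmas~\ref{lem:weights}
and~\ref{lem:coarse} and~\eqref{eq:medium} give
\[
2\Opt(I)\le3b+3y_M+3(t+y_P+W)+3(k+\ell)+\Oh(1).
\]
In case (B), \eqref{eq:theta} gives $s(Q\setminus O)\le\sum_{i\le n}g_i+1$. So
$Q\setminus O$ and the big items together have size at most $n+1\le3b+3$. With
Lemmas~\ref{lem:chain} and~\ref{lem:coarse} and~\eqref{eq:medium}, we obtain
\[
\Opt(I)\le s(I)\le3b+\tfrac32(y_M+y_P+W+y_O)+\Oh(1).
\]
Finally, $3b=\frac32(b+t+h)\le\frac32(b+t+k+\ell)$.
\end{proof}

\begin{lemma}\label{lem:waiting}
Assume \ref{I:states} and \ref{I:order}, with $k_F$ filled and $k_L$ locked
singles. If there is a waiting single and $\gamma$ is the gap of the first one,
then $w_\gamma\le3k_F+2k_L+2$.
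\end{lemma}
\begin{proof}
Every fine item, and every big item with gap below $\gamma$, lies in a locked
single, a filled single, or the first waiting single. A locked single
contributes at most $2$ to $w_\gamma$. So does the first waiting single. A filled
single has a gap $g\le\gamma$ and contributes at most
$3g/\gamma+1-g/\gamma\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
We apply Lemma~\ref{lem:criterion} with $\ell=0$ and $W<1$. If some single is
waiting, (A) holds by Lemma~\ref{lem:waiting}. Otherwise $k=h$, and
\ref{I:states} gives
$s(Q\setminus O)\le\sum_{i\le h}(2g_i+\theta)\le h\theta+\sum_{i\le2b}g_i$,
so (B) holds.

A minor arrival needs one call of $\push$. Consider a major arrival of size
$\delta$. If the item is big, the set of items of rank at most $b$ changes by
$\Oh(1)$ elements. We restore \ref{I:big} by moving $\Oh(1)$ big items, and
$\Oh(1)$ bins are inserted into or deleted from the sequence of singles. For big
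and small arrivals alike, restoring \ref{I:plugs} costs $\Oh(\delta)$ by
Lemmas~\ref{lem:list} and~\ref{lem:major}(c).

For a big arrival, the pool in \ref{I:pooled} undergoes $\Oh(1)$ operations of
cost $\Oh(1)$. For a small arrival it undergoes only insertions and
substitutions by Lemma~\ref{lem:monotone}, which cost $\Oh(\delta)$ by
Lemmas~\ref{lem:pool} and~\ref{lem:major}(c). Lastly, $\Oh(1)$ fine items are
inserted or deleted, and $\Oh(1)$ bins join or leave the first $h$ singles. All
sizes and gaps involved are at most $\delta$ by Lemma~\ref{lem:major}, so this
costs $\Oh(\delta)$ by Lemma~\ref{lem:fill}. Every procedure takes polynomial
time; in Lemma~\ref{lem:chain}, only the initial part of the tiling that has been
used needs to be stored.
\end{proof}

\section{Non-amortized Migration in the Dynamic Case}\label{sec:dynamic}

We now prove the two halves of the main result.

\begin{theorem}\label{thm:dynamic}
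For every $\eps\in(0,1/2]$, dynamic online bin covering has a polynomial time
algorithm with competitive ratio $3/2+\eps$, additive constant
$\Oh(\log(1/\eps))$, and non-amortized migration factor $\Oh(\log(1/\eps))$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $R$ be a positive integer and $0\le\eps\le20^{-R}/3$. If an algorithm for
dynamic online bin covering has competitive ratio $3/2+\eps$, with any additive
constant, then its non-amortized migration factor is at least $R/5-1$. Thus the
ratio $3/2+\eps$ requires migration $\Omega(\log(1/\eps))$ as $\eps\to0$, and no
constant migration factor permits the ratio $3/2$.
\end{theorem}

\paragraph{Motivation and Discussion.}
At any time, all sufficiently tiny items may depart without allowing any larger
item to move. So the larger small items must form a good solution by themselves,
and many of them have to be in the singles with the smallest gaps. If still
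larger items keep arriving, the old ones are driven towards larger and larger
gaps. We may neglect an $\eps$-fraction of the singles, and we need to know ranks
only up to a constant factor. This leaves about $\log(1/\eps)$ stations on the
way. The lower bound shows that a typical item visits a constant fraction of
them, and the algorithm pays a constant for each.

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the algorithm have migration factor $\beta$ and additive constant~$c$. Choose
an integer $D>\max\{\beta,1\}$ and a positive even integer $N\ge10c$. For
$r=1,\dots,R$, put
\[
n_r=20^rN,\qquad \gamma_r=20^r\eta,\qquad\text{where }
n=\sum_{r=1}^Rn_r\ \text{ and }\ \eta=\frac{20^{-R}}{2Dn}.
\]
First, for every $r$, there arrive $n_r$ big items of \emph{type}~$r$, with gap
$\gamma_r$. In each continuation below, the further items have total size at
most $n\gamma_R=1/(2D)$. Hence the big items never move again, no bin without a
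big item is covered, and $\Opt\le n$. As $1/(3/2+\eps)\ge2/3-\eps/2$, we always
have
\begin{equation}\label{eq:lb}
\Alg\ge\tfrac23\Opt-\tfrac12\eps n-c .
\end{equation}

Let $a$ be the number of bins with at least two big items. Call a bin with
exactly one big item a \emph{single} of that item's type. If $n$ items of size
$\gamma_R$ arrived next, we would have $\Opt=n$ and $\Alg\le n-a$.
By~\eqref{eq:lb},
\begin{equation}\label{eq:a}
a\le\tfrac13n+\tfrac12\eps n+c .
\end{equation}

Instead, $J=400^{R-1}$ batches arrive. Batch $j$ consists of $400ND^{J-j}$ items
of size $\eta D^{j-J}$, so it can be divided into $400N$ bundles of size exactly
$\eta$. For each $r$, we partition the sequence of batches into
\emph{$r$-epochs} of $400^{r-1}$ consecutive batches. An $r$-epoch consists of
$20^rn_r$ bundles and has total size $n_r\gamma_r$.

\begin{claim}
At the end of an $r$-epoch, at least one fifth of its total size lies in singles
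of type~$r$.
\end{claim}
\begin{proof}
Suppose that all batches before the epoch departed at this moment. Each of their
items is smaller than each item of the epoch by a factor of at least $D>\beta$,
so no item of the epoch would move. The bundles of the epoch can complete all
big items of type $r$, and the other big items can be paired. Thus
$\Opt\ge(n+n_r)/2$. By~\eqref{eq:lb} and~\eqref{eq:a}, the items of the epoch, in
their present bins, complete at least $n_r/3-\eps n-2c$ singles.

There are fewer than $n_r/19$ singles of types below $r$. At most
$n_r\gamma_r/(20\gamma_r)=n_r/20$ singles of higher types can be completed.
Moreover, $\eps n\le20N/57\le n_r/57$ and $2c\le n_r/100$. The number of completed
singles of type $r$ is therefore at least
\[
\Bigl(\frac13-\frac1{19}-\frac1{20}-\frac1{57}-\frac1{100}\Bigr)n_r>\frac{n_r}5 ,
\]
and each of them holds a size of at least $\gamma_r$ from the epoch.
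\end{proof}

We now follow the input in which all batches arrive and nothing departs. Let $V$
be the total size of the batches. For an item $x$ of a batch, let $\nu(x)$ count
the types $r$ for which $x$ lies in a single of type $r$ at the end of its
$r$-epoch. Summing the claim over all $r$ and all $r$-epochs gives
$\sum_xs(x)\nu(x)\ge RV/5$. Singles of different types are different bins, so $x$
has moved at least $\nu(x)-1$ times. Hence $\beta V\ge(R/5-1)V$.
\end{proof}

\begin{remark}
Since $N$ can be arbitrarily large, the proof also applies to an additive term
$o(\Opt)$. All its inputs are fixed in advance and all its estimates are linear.
So it applies as well to randomized algorithms that are competitive in
expectation and obey the migration bound in every run.
\end{remark}

\subsection{Groups}

We turn to Theorem~\ref{thm:dynamic}. The algorithm maintains
\ref{I:big}--\ref{I:fine}, now with one pool for each class in \ref{I:pooled}.
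The numbering of the singles is fixed: when $b$ changes, a single is added or
dropped at the end. The procedures of Section~\ref{sec:fill} and their
invariants are replaced by the following structure.

Let $\rho_0=0$ and $\rho_r=\rho_{r-1}+\lfloor\rho_{r-1}/5\rfloor+1$. For
$\rho_{r-1}<i\le\rho_r$, put $\varphi(i)=i+\rho_r-\rho_{r-1}$. The function
$\varphi$ is strictly increasing, and
\begin{equation}\label{eq:phi}
\tfrac65\rho_{r-1}<\rho_r\le\tfrac65\rho_{r-1}+1,\qquad
\rho_r<\varphi(i)\le\tfrac{6i+4}5\le2i .
\end{equation}
Let $\ell=\lfloor\eps b\rfloor$. The singles $\ell+1,\dots,h$ are \emph{active};
only they receive fine items. \emph{Group} $G_r$ consists of the active singles
with numbers in $(\rho_{r-1},\rho_r]$. By~\eqref{eq:phi}, only
$\Oh(\log(1/\eps))$ groups are non-empty. Define
\[
N_r=|G_r|,\qquad C_r=\kappa\sum_{i\in G_r}g_{\varphi(i)} .
\]

Going through the fine items in non-increasing order, each group $G_r$ should
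take $N_r$ items, and then further items of total size $C_r$. We make this rule
fractional, so that rounding errors do not accumulate. Continue the sorted
sequence of fine items by infinitely many dummy items of a common, smaller,
positive size. Let $z(u)$ be the size of the $p$-th item for $u\in(p-1,p]$, and
let $Z(u)=\int_0^uz$. Define real \emph{marks} by
\begin{equation}\label{eq:marks}
m_0=0,\qquad Z(m_r)=Z(m_{r-1}+N_r)+C_r .
\end{equation}
The $p$-th fine item is assigned to $G_r$ if $m_{r-1}\le p-1<m_r$, and to the
overflow if there is no such $r$. We call $G_r$ \emph{saturated} if
$m_r\le|Q|$. Neither notion depends on the size of the dummy items, so we may use
the same size in any two states that we compare.

\begin{enumerate}[resume*=inv]
\item\label{I:blocks} Call $\ell$, $b$, and all $\rho_r$ between them
\emph{boundaries}. For every boundary $\rho$, the singles $1,\dots,\rho$ hold the
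big items of ranks $1,\dots,\rho$, in some order.
\item\label{I:groups} The fine items are assigned to groups as described. The
items of $G_r$ form a class list, and the singles of $G_r$ are kept in some order
$B_1,\dots,B_{N_r}$. The item at position $p$ of the list lies in the bin $B_i$
with $i\equiv p\pmod{N_r}$.
\end{enumerate}

We first consider one group, and then the movement between groups.

\begin{lemma}\label{lem:saturated}
All singles of a saturated group are covered.
\end{lemma}
\begin{proof}
Let $G_r$ be saturated with $N=N_r\ge1$. Without the $N-1$ largest ones, its items
occupy the interval $(\lceil m_{r-1}\rceil+N-1,\lceil m_r\rceil]$. This contains
$(m_{r-1}+N,m_r]$, so these items have total size at least $C_r$.

Round all sizes down to powers of $\kappa$. Along the class list, the rounded
sizes $\hat s_1,\hat s_2,\dots$ are non-increasing. Hence the content of $B_i$
has size at least
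\[
\hat s_i+\hat s_{i+N}+\dots\ge\frac1N\sum_{p\ge N}\hat s_p\ge\frac{C_r}{\kappa N}.
\]
The last term is an average of gaps of ranks above $\rho_r$. By \ref{I:blocks},
the big item in $B_i$ has rank at most $\rho_r$.
\end{proof}

\begin{lemma}\label{lem:robin}
Let a group have $N\ge1$ singles and items of total size $V$, each of size at
most $\sigma$. An item $x$ can be inserted or deleted with migration $\Oh(s(x))$.
A single can be added, and for $N\ge2$ any single can be withdrawn, with
migration $\Oh(\sigma+V/N)$.
\end{lemma}
\begin{proof}
The first statement is Lemma~\ref{lem:list}. Suppose that $B_{N+1}$ is added, and
let $p_j$ be the number of items in the classes up to $j$. The number of these
items in $B_i$ is the number of positions $p\le p_j$ that are congruent to $i$.
For $i\le N$, it drops by some $d_{ij}\ge0$ when the modulus becomes $N+1$. Here
$\sum_id_{ij}=\lfloor p_j/(N+1)\rfloor$, the number that $B_{N+1}$ receives. The
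bin $B_i$ has to give up $(d_{ij}-d_{i,j-1})^+\le d_{ij}$ items of class $j$. So
the migration is at most
\[
\frac1{N+1}\sum_j\kappa^{1-j}p_j\le\frac{\kappa^2}{\kappa-1}\cdot\frac{V}{N+1}.
\]
Withdrawing the last bin is the reverse operation and moves equally many items
of each class. To withdraw another bin, first exchange its content and its place
in the order with those of the last bin. Each content has size at most
$\sigma+\kappa V/N$, since the item at a position $p>N$ is at most $\kappa$ times
as large as the average item at the positions $p-N+1,\dots,p$.
\end{proof}

\begin{lemma}\label{lem:marks}
In an update by an item of size $\delta$, the fine items that change their group,
or move between a group and the overflow, have total size
$\Oh(\delta\log(1/\eps))$.
\end{lemma}
\begin{proof}
Only $\Oh(\log(1/\eps))$ groups are non-empty before or after the update, and an
empty group has $m_r=m_{r-1}$. So it suffices to show that the items passing any
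one mark have total size $\Oh(\delta)$.

Define the \emph{distance} of $u$ and $v$ as $|Z(u)-Z(v)|$. The
recursion~\eqref{eq:marks} alternates two steps: a \emph{length step} adds $N_r$
to $u$, and a \emph{size step} adds $C_r$ to $Z(u)$. Applying the same step to two
points does not increase their distance. Indeed, a size step preserves it, and a
length step cannot increase it because $z$ is non-increasing.

\emph{Change of one item.} Keep all $N_r$ and $C_r$ fixed, and insert an item of
size $\delta'\le\delta$ at position $p$; a deletion is the reverse. We measure
distances in the new sequence. The old and the new recursion agree as long as
they stay in $[0,p-1]$. Let $u$ be the first old point beyond $p-1$, and $u'$ the
corresponding new point. After a length step, $u'=u$. After a size step,
$Z(u')=Z(u+1)-\delta'$. In both cases $u'>p-1$, and $u'$ has distance at most
$\delta'$ from $u+1$.

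From here on, the old points shifted by one follow the recursion for the new
sequence, because the items have been shifted by one as well. Hence every later
new mark has distance at most $\delta'$ from the shifted old mark. The items that
pass this mark start between these two points, so each has size at most
$\delta'$, and all but one lie entirely between them. Their total size is at most
$2\delta'$. This settles minor updates, and also the $\Oh(1)$ changes of $Q$ in a
major update (Lemma~\ref{lem:major}).

\emph{Change of the parameters.} In a major update we next change all $N_r$ and
$C_r$ at once, to $N'_r$ and $C'_r$. Now $z\le\delta$ by Lemma~\ref{lem:major}. By
induction on the steps, every mark moves by a distance of at most
\[
\sum_r\bigl(\delta\,|N_r-N'_r|+|C_r-C'_r|\bigr).
\]
Only $\Oh(1)$ singles become active or inactive. Each contributes $\Oh(\delta)$ to
this sum, since $g_{\varphi(i)}\le g_{2b}\le\delta$. The gaps themselves change
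only if the updated item is big. In that case the old and the new sorted gaps
interlace, so $\sum_i|g_i-g'_i|\le1/4$ over the common ranks. As $\varphi$ is
injective, this contributes at most $\kappa/4\le\delta$. Thus each mark moves by a
distance of $\Oh(\delta)$, and the total size passing it exceeds this distance by
at most $\delta$.
\end{proof}

\subsection{Big Items}

\begin{lemma}\label{lem:big}
After an update by a big item, \ref{I:big} and \ref{I:blocks} can be restored by
moving $\Oh(\log(1/\eps))$ big items.
\end{lemma}
\begin{proof}
The $\Oh(\log(1/\eps))$ boundaries cut the ranks and the singles into
corresponding blocks. The ranks above $b$ form a last block, which corresponds
to the pairs and the leftover item. We need every big item to lie in the block of
its rank.

The update changes each rank by at most one, and each new boundary differs by at
most one from an old boundary. Consider a big item whose old rank, and the number
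of its single if it has one, differ by more than two from all old boundaries.
This item is still in the correct block. There are only $\Oh(\log(1/\eps))$ other
big items. We take them out and put them into the vacant places of their blocks,
pairing up again any items that have lost their partners.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:dynmig}
The algorithm has non-amortized migration factor $\Oh(\log(1/\eps))$.
\end{lemma}
\begin{proof}
Consider an update of size $\delta$. Big items move only as in
Lemma~\ref{lem:big}. Each pool in \ref{I:pooled} now holds one class, so both
inserting and deleting an item $x$ cost $\Oh(s(x))$. By Lemmas~\ref{lem:list}
and~\ref{lem:major}(c), restoring \ref{I:plugs} and \ref{I:pooled} therefore costs
$\Oh(\delta)$.

For \ref{I:groups}, we first remove the items that leave a group or the overflow.
Then we add the newly active singles and withdraw the newly inactive ones.
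Finally, we insert the items that enter a group or the overflow. The first and
last step cost $\Oh(\delta\log(1/\eps))$ by Lemmas~\ref{lem:chain},
\ref{lem:major}(b), \ref{lem:robin}, and~\ref{lem:marks}. The middle step occurs
only in major updates and concerns $\Oh(1)$ singles. At that time, a group with
old parameters $N_r$ and $C_r$ holds a size of at most
$(N_r+1)\delta+C_r=\Oh((N_r+1)\delta)$, and it holds no fine items if it has no
singles before or after the update. Hence the middle step costs $\Oh(\delta)$ by
Lemma~\ref{lem:robin}.
\end{proof}

\begin{lemma}\label{lem:dynratio}
At all times, $\Opt(I)\le(\frac32+3\eps)\Alg(I)+\Oh(\log(1/\eps))$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:criterion}. Suppose first that all
groups are saturated. Then $k+\ell\ge h$ by Lemma~\ref{lem:saturated}. For
$i\ge3$, \eqref{eq:phi} gives $\varphi(i)\le2i-1$, and so
$g_{\varphi(i)}\le(g_{2i-1}+g_{2i})/2$. Therefore
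\[
s(Q\setminus O)\le\theta+\sum_r(N_r\theta+C_r)
\le\frac13+h\theta+\kappa\Bigl(\frac12+\frac12\sum_{i\le2b}g_i\Bigr),
\]
which implies (B).

Otherwise, let $G_r$ be the first unsaturated group. It is non-empty. Let $u$ be
the number of its last single, and put $\rho=\rho_{r-1}$, $v=\varphi(u)$, and
$\gamma=g_v$. By~\eqref{eq:phi}, we have $u\le1.2\rho+1$ and $v\le1.44\rho+2$. By
Lemma~\ref{lem:saturated}, $k+\ell\ge\rho$. Since $m_r>|Q|$,
\[
\sum_{x\in Q}\min\{s(x),\gamma\}\le\int_0^{m_r}\min\{z,\gamma\}
\le\sum_{j\le r}(N_j\gamma+C_j)\le u\gamma+\kappa\sum_{i\le v}g_i .
\]
As $g_i\le\gamma$ for $i\le v$ and $g_i\ge\gamma$ for $i>v$, it follows that
\[
w_\gamma\le u+\sum_{i\le v}\Bigl(\kappa\frac{g_i}\gamma+1-\frac{g_i}\gamma\Bigr)
\le u+\kappa v\le2.928\rho+3.4\le3(k+\ell)+4 .
\]
This is (A).

It remains to bound $W$. Since $f>1/9$, there are at most $9b$ coarse items. The
classes $j$ with $\kappa^{1-j}\le\eps/9$ thus contribute at most $\eps b$ in
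total, and each of the $\Oh(\log(1/\eps))$ other classes contributes less
than~$1$. So $\ell+W\le2\eps b+\Oh(\log(1/\eps))$. The pairs give
$b\le\Alg(I)$, and Lemma~\ref{lem:criterion} yields the claim.
\end{proof}

The marks and all moves can be computed in polynomial time.
Theorem~\ref{thm:dynamic} follows from Lemmas~\ref{lem:dynmig}
and~\ref{lem:dynratio} by running the algorithm with $\eps/3$.

\section{Amortized Migration}\label{sec:amortized}

With amortization, many tiny items can together pay for moving a larger one, and
the obstruction of Theorem~\ref{thm:lower} disappears.

\begin{theorem}\label{thm:amortized}
Dynamic online bin covering has a polynomial time algorithm with competitive
ratio $3/2$, additive constant $\Oh(1)$, and amortized migration factor $\Oh(1)$.
\end{theorem}

\paragraph{The Algorithm.}
Medium items are packed as in \ref{I:medium}. All small items are treated as
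fine, so $P=\emptyset$, and they are handled as in Section~\ref{sec:fill}. The big
items of ranks $1,\dots,h$ lie in singles, and the others form $a$ pairs, so
$n=2a+h$. The number $h$ is now chosen to make up for the volume that is wasted
in locked singles. Let $L$ be the total size of the small items in locked
singles. We maintain
\[
|\Delta|\le3,\qquad\text{where }\Delta=a-h+2L .
\]

When a big item arrives, we increase $h$ by one. When the big item of a single
departs, we decrease $h$ by one. When a paired item departs, we decrease $a$ and
increase $h$ by one. In each case, $\Oh(1)$ big items move and one single is added
or withdrawn. The migration and the change of $\Delta$ are $\Oh(1)$.

After every update, we perform \emph{conversions} while $|\Delta|>3$.
\begin{itemize}
\item If $\Delta>3$, then $a\ge1$, because $L\le h/3$. We turn the big items of
ranks $h+1$ and $h+2$ into singles and pair up their former partners if
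necessary. By Lemma~\ref{lem:fill}, $L$ increases by an amount in $[0,2/3]$.
\item If $\Delta<-3$, then $h\ge2$. We withdraw the last single twice and pair the
two big items. If the last single is not locked, its content goes to the overflow
by \ref{I:order}. If it is locked, its item locks another single or goes to the
overflow. So $L$ decreases by an amount in $[0,2/3]$.
\end{itemize}
A conversion has migration $\Oh(1)$. It changes $a-h$ by $3$, and so it decreases
$|\Delta|$ by at least $3-4/3=5/3$.

\begin{lemma}
The algorithm has amortized migration factor $\Oh(1)$.
\end{lemma}
\begin{proof}
Consider any prefix of the input. Let $S$ be the total size that has arrived, so
there are $\Oh(S)$ updates by big items. Let $X$ be the number of conversions, and
let $K$ be the sum of $s(x)$ over all occasions on which an item $x$ locks a
single. An item can lock again only after its single has been withdrawn. Hence
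$K\le\frac23X+\Oh(S)$. An update by a small item changes $\Delta$ only through new
locks and through departures from locked singles. So outside of conversions,
$|\Delta|$ grows by at most $2K+\Oh(S)$ in total. It follows that
\[
\tfrac53X\le2K+\Oh(S)\le\tfrac43X+\Oh(S),
\]
and thus $X=\Oh(S)$ and $K=\Oh(S)$.

By Lemmas~\ref{lem:chain} and~\ref{lem:fill}, all migration is now accounted for,
except for the term $\Oh(g(B))$ in each call of $\repair(B)$ that follows the
departure of a small item. If $B$ was locked, this item has size at least $g(B)$.
If $B$ was filled, consider the last time at which its content had size at least
$2g(B)$. Since then it has lost items only by departures, as any other loss would
have made it waiting. These departed items have total size above $g(B)$. Each
departed item is charged at most once, so these terms add up to $\Oh(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
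The running time is clearly polynomial, so only the ratio remains. Let $k_F$
singles be filled and $k_L$ be locked. Note that $k_L\ge2L$.

Suppose that some single is waiting. We have $n-k_L\le n-2L=3a-\Delta\le3a+3$.
Lemmas~\ref{lem:weights} and~\ref{lem:waiting} and~\eqref{eq:medium} give
\[
2\Opt(I)\le n+|M|+3k_F+2k_L+2\le3(a+y_M+k_F+k_L)+8\le3\Alg(I)+8 .
\]

Otherwise all $h$ singles are covered, and $k_F\le h-2L=a-\Delta\le a+3$. So we
can associate a pair of its own with all but at most three of the filled singles.
The content of a filled single $B$ has size below $3g(B)$, which is at most the
sum of $g(B)$ and the two gaps of its pair. Hence the singles and pairs together
have load at most $n+L+\Oh(1)$. Since $n+L=\frac32(a+h)+\Delta/2$,
Lemma~\ref{lem:chain} and~\eqref{eq:medium} give
\[
\Opt(I)\le s(I)\le\tfrac32(a+h+y_M+y_O)+\Oh(1)=\tfrac32\Alg(I)+\Oh(1).\qedhere
\]
\end{proof}

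\begin{thebibliography}{99}

\bibitem{AJKL}
S.~F. Assmann, D.~S. Johnson, D.~J. Kleitman, and J.~Y.-T. Leung.
On a dual version of the one-dimensional bin packing problem.
\emph{J. Algorithms}, 5(4):502--525, 1984.

\bibitem{BFFFG}
M.~A. Bender, M.~Farach-Colton, S.~P. Fekete, J.~T. Fineman, and S.~Gilbert.
Cost-oblivious storage reallocation. arXiv:1404.2019, 2014.

\bibitem{BEJLMR}
S.~Berndt, L.~Epstein, K.~Jansen, A.~Levin, M.~Maack, and L.~Rohwedder.
Online bin covering with limited migration.
\emph{J. Comput. Syst. Sci.}, 134:42--72, 2023. Also ESA 2019 and arXiv:1904.06543.

\bibitem{BJK}
S.~Berndt, K.~Jansen, and K.-M. Klein.
Fully dynamic bin packing revisited.
\emph{Math. Program.}, 179:109--155, 2020.

\bibitem{BD}
I.~Bez\'akov\'a and V.~Dani.
Allocating indivisible goods.
\emph{SIGecom Exchanges}, 5(3):11--18, 2005.

\bibitem{CJK}
J.~Csirik, D.~S. Johnson, and C.~Kenyon.
Better approximation algorithms for bin covering.
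In \emph{Proc. SODA}, pages 557--566, 2001.

\bibitem{CT}
J.~Csirik and V.~Totik.
Online algorithms for a dual version of bin packing.
\emph{Discrete Appl. Math.}, 21(2):163--167, 1988.

\bibitem{DFMV}
M.~A. Deppert, D.~Fischer, C.~Mathwieser, and J.~Verschae.
An exponential lower bound on the migration factor for online makespan scheduling.
arXiv:2612.11324, 2026.

\bibitem{EL}
L.~Epstein and A.~Levin.
A robust APTAS for the classical bin packing problem.
\emph{Math. Program.}, 119:33--49, 2009.

\bibitem{FS}
S.~P. Fekete and J.~Schepers.
New classes of fast lower bounds for bin packing problems.
\emph{Math. Program.}, 91:11--31, 2001.

\bibitem{FFG}
B.~Feldkord, M.~Feldotto, A.~Gupta, G.~Guruganesh, A.~Kumar, S.~Riechers, and D.~Wajc.
Fully-dynamic bin packing with little repacking.
In \emph{Proc. ICALP}, pages 51:1--51:24, 2018.

\bibitem{GSV}
W.~G\'alvez, J.~A. Soto, and J.~Verschae.
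Symmetry exploitation for online machine covering with bounded migration.
In \emph{Proc. ESA}, pages 32:1--32:14, 2018.

\bibitem{JS}
K.~Jansen and R.~Solis-Oba.
An asymptotic fully polynomial time approximation scheme for bin covering.
\emph{Theor. Comput. Sci.}, 306:543--551, 2003.

\bibitem{SSS}
P.~Sanders, N.~Sivadasan, and M.~Skutella.
Online scheduling with bounded migration.
\emph{Math. Oper. Res.}, 34(2):481--498, 2009.

\bibitem{SV}
M.~Skutella and J.~Verschae.
Robust polynomial-time approximation schemes for parallel machine scheduling with
job arrivals and departures.
\emph{Math. Oper. Res.}, 41(3):991--1021, 2016.

\end{thebibliography}

\end{document}
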